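\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Qb}{\overline{Q}}
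\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dep}{dp}

\begin{document}

\title[Small resolutions of moduli spaces of scaled trees]{Small resolutions of moduli spaces of scaled trees of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zahariuc proved that two wonderful models are small resolutions of the moduli spaces $\Pb_n$ and $\Qb_n$ of scaled marked lines. We extend this to points in an affine space of any dimension, where we construct the fine moduli spaces to be resolved, and to arbitrary subspace arrangements, where we give a necessary and sufficient condition for smallness. No other resolution of the moduli spaces has a fiber of smaller dimension. Consequently, they have a resolution which is small in the sense of intersection homology if and only if $n\le5$, and a semismall resolution if and only if $n\le7$. We also classify all their small resolutions.
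\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
The ground field is $\cc$. A \emph{resolution} is a proper birational morphism from a smooth variety. It is \emph{small} if it is a local isomorphism outside a closed subset of its source of codimension at least $2$.

Configurations of $n$ points on a line modulo translation have two compactifications by scaled curves. The points stay distinct in the space $\Qb_n$ of Ma'u--Woodward and Ziltener \cite{MW10,Zi14}, and may collide in the space $\Pb_n$ of Zahariuc \cite{Za21}. The main result of Zahariuc's paper \cite[Theorems 1.2 and 1.3]{Za22} is that two wonderful models $W_n$ and $W'_n$ are small resolutions of $\Pb_n$ and $\Qb_n$. That paper leaves open the case of points in $\af^d$, where the analogues of $\Pb_n$ and $\Qb_n$ were missing \cite[Remark 6.9]{Za22}, and the case of other matroids \cite[Question 2.6]{Za22}. It also shows that for $n\ge7$ its resolutions are not small in the stronger sense of intersection homology, which leaves room for better ones. We treat both generalizations, and we show that better resolutions do not exist.

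Let $V\ne0$ be a finite-dimensional vector space. An \emph{arrangement} is a finite set of nonzero subspaces of $V^*$. Its \emph{flats} are the sums of its members, including $0$. It is a \emph{building set} \cite{DP95} if every flat $F$ is the direct sum of the maximal members contained in $F$, which are called the \emph{factors} of $F$.

Fix an arrangement $\cG$ which spans $V^*$, with set of flats $\cL$, and a possibly empty building set $\cE\subseteq\cG$. Put $V^\circ=V\setminus\bigcup_{G\in\cG}G^\perp$. Each subspace $G\subseteq V^*$ gives a map $V\to G^*\subset\pp(G^*\oplus\cc)$, where projective spaces parametrize lines.

\begin{definition}
Let $X=X(\cG,\cE)$ be the closure of $V^\circ$ in
\begin{equation}\label{eq:ambient}
\prod_{G\in\cG}\pp(G^*\oplus\cc)\times\prod_{G\in\cE}\pp(G^*).
\end{equation}
Let $W=X(\cL\setminus\{0\},\cE)$, and let $\gamma:W\to X$ be the projection.
\end{definition}

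Thus $W$ is a De Concini--Procesi wonderful model of an arrangement in $\pp(V\oplus\cc)$. For $\cE=\emptyset$ it is the augmented wonderful variety \cite{BHMPW22,EL23}.

\begin{theorem}\label{thm:criterion}
The morphism $\gamma$ is a resolution. It is small if and only if
\begin{equation}\label{eq:criterion}
\sum_{i=1}^k(\dim F_i/F-1)\ \ge\ \dim V^*/F-1
\end{equation}
for every flat $F$ and all flats $F_1,\dots,F_k\supsetneq F$ such that each member of $\cG$ lies in some $F_i$. In particular, $\gamma$ is small whenever $V^*\in\cG$.
\end{theorem}

If $\cG$ is a building set, the condition $V^*\in\cG$ is also necessary: apply \eqref{eq:criterion} to $F=0$ and the factors of $V^*$.

Now let $d\ge1$, $n\ge2$ and $V=(\cc^d)^n/\cc^d$. For $S\subseteq[n]=\{1,\dots,n\}$, let $G_S\subseteq V^*$ be spanned by the coordinates of the differences $x_i-x_j$ with $i,j\in S$. Then $\cG_{d,n}=\{G_S:|S|\ge2\}$ is a building set containing $V^*$, whose flats correspond to the partitions of $[n]$. Put
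\[
\Pb_{d,n}=X(\cG_{d,n},\emptyset),\qquad \Qb_{d,n}=X(\cG_{d,n},\cG_{d,n}),
\]
and let $W_{d,n}$ and $W'_{d,n}$ be the corresponding varieties $W$.

\begin{theorem}\label{thm:moduli}
The varieties $\Pb_{d,n}$ and $\Qb_{d,n}$ are the fine moduli spaces of stable $n$-marked scaled trees of $d$-dimensional projective spaces, of types P and Q respectively (Definition \ref{def:family}). The morphisms $W_{d,n}\to\Pb_{d,n}$ and $W'_{d,n}\to\Qb_{d,n}$ are small resolutions. For $d=1$ they are the resolutions $W_n\to\Pb_n$ and $W'_n\to\Qb_n$.
\end{theorem}

For a resolution $f:Z\to X$, let $X^i=\{p:\dim f^{-1}(p)\ge i\}$. The \emph{defect} of $f$ is the maximum of $2i-\codim X^i$ over $i\ge0$, where $\codim\emptyset=\infty$. One calls $f$ \emph{semismall} if its defect is $0$. We call it \emph{IH-small} if $\codim X^i>2i$ for all $i>0$ \cite[\S6.2]{GM83}.

\begin{theorem}\label{thm:optimal}
Let $\cG$ be a building set containing $V^*$. Then $X$ is a normal local complete intersection with terminal toric singularities, and every resolution $f:Z\to X$ satisfies
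\[
\dim f^{-1}(p)\ge\dim\gamma^{-1}(p)\qquad\text{for all }p\in X.
\]
If $X$ is $\Pb_{d,n}$ or $\Qb_{d,n}$, then, for every $d$:
\begin{enumerate}
\item $X$ has an IH-small resolution if and only if $n\le5$;
\item $X$ has a semismall resolution if and only if $n\le7$;
\item for $n\ge6$, the least defect of a resolution of $X$ is
\[
n-1-\min_{j\in\zz_{\ge0}}\big(2j+\lceil n/2^j\rceil\big).
\]
\end{enumerate}
In each case the optimum is attained by $\gamma$.
\end{theorem}

In \S\ref{ss:heights} we attach to a building set $\cG\ni V^*$ a complex of lattice polytopes $\Delta(\cG)$, whose vertices are the flats other than $V^*$. For $\cG_{d,n}$ it is the space of ultra-pseudometrics of diameter $1$ on $[n]$, divided according to the shape of the associated tree.

\begin{theorem}\label{thm:classification}
Let $\cG$ be a building set containing $V^*$. The small resolutions of $X$, up to isomorphism over $X$, are in bijection with the unimodular triangulations of $\Delta(\cG)$. The projective ones correspond to the triangulations which are induced on all cells by a single lifting function on the vertices.
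\end{theorem}

Since $X$ is terminal, these are also all its crepant resolutions.

\subsection{Order cones and outline of proof}
Suppose that $\cG$ is a building set containing $V^*$. Along an arc converging to a point of $X$, the members of $\cG$ have poles of various orders. These orders single out a rooted tree $N\subseteq\cG$. We show that, near the point, $X$ is the product of a smooth variety with the toric variety of the cone of nonnegative increasing functions on $N$. The morphism $\gamma$ subdivides this cone according to the linear extensions of $N$. Theorem \ref{thm:optimal} then follows by comparing discrepancies, and Theorem \ref{thm:classification} by showing that every small resolution is toric in these charts. For Theorem \ref{thm:criterion} we compute the rank of $\gamma$ on each boundary divisor. For Theorem \ref{thm:moduli} we put infinitesimal families of scaled trees in a normal form, whose parameters satisfy the same toric equations.

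\subsection*{Structure of the paper}
\begin{enumerate}
\item[\S\ref{s:discussion}] defines scaled trees and discusses related work.
\item[\S\ref{s:comb}] sets up the combinatorics.
\item[\S\ref{s:charts}] constructs the toric charts.
\item[\S\ref{s:moduli}] proves that the moduli problems are represented.
\item[\S\ref{s:small}] proves the statements about resolutions.
\end{enumerate}
The deformation theory needed in \S\ref{s:moduli} is in Appendix \ref{s:appendix}.

\section{Discussion of the spaces}\label{s:discussion}

\subsection{Trees of projective spaces}\label{ss:trees}
Let $(R,\mm)$ be a noetherian local $\cc$-algebra with residue field $\cc$. On $\pp^d$ we use coordinates $[\zeta:t]$, with $\zeta=(\zeta_1,\dots,\zeta_d)$, and we put $z=\zeta/t$. For $q\in\mm$ and $b\in R^d$, define $\Gamma(q,b)\subset\pp^d_R\times_R\pp^d_R$ by
\begin{equation}\label{eq:Gamma}
(\zeta-bt)\wedge\zeta'=0,\qquad t'(\zeta-bt)=qt\zeta'.
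\end{equation}
Where $q\ne0$, this is the graph of $z=b+qz'$. The closed fiber consists of the blowup $\Gamma^+$ of $\pp^d$ at $b$ and of $\Gamma^-=\{b\}\times\pp^d$, which meet along $E\simeq\pp^{d-1}$. The first projection is an isomorphism away from $\{q=0,\,z=b\}$, and the second away from $\{q=t'=0\}$. On the chart $t\zeta'_j\ne0$, we have
\begin{equation}\label{eq:node}
\Gamma(q,b)\simeq\{ac=q\}\times\af^{d-1},\qquad a=(z-b)_j,\quad c=t'/\zeta'_j.
\end{equation}

Let $T$ be a rooted tree with root $o$, drawn at the top, and write $w^+$ for the parent of $w\ne o$. Choose $q_w\in\mm$ and $b_w\in R^d$ for all $w\ne o$, so that the $b_w$ of siblings are distinct modulo $\mm$. Let
\[
C(q,b)\subset\prod_{v\in T}\pp^d_R
\]
be defined by $(\pi_{w^+},\pi_w)\in\Gamma(q_w,b_w)$ for all $w\neq o$. Here $\pi_v$ is the projection to the factor $v$, which has coordinates $[\zeta_v:t_v]$ and $z_v$. In each factor, the loci modified by different edges are disjoint. Hence $C(q,b)$ is locally isomorphic to $\pp^d_R$ or to one of the $\Gamma(q_w,b_w)$, and it is flat over $R$. The map $[\zeta]\mapsto([\zeta:0])_v$ is a closed immersion $\iota:\pp^{d-1}_R\to C(q,b)$, with image $H=\{t_o=0\}$.

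The closed fiber is a rooted tree of projective spaces in the sense of Chen--Gibney--Krashen \cite{CGK09}. Its component $C_v$ is the blowup of $\pp^d$ at the points $b_w$ with $w^+=v$. The divisor $E_w\subset C_v$ over $b_w$ is glued to the hyperplane at infinity of $C_w$.

\subsection{Scalings}\label{ss:scalings}
On $C(q,b)$ consider the line bundle
\[
\Lambda=\pi_o^*\cO(1)\otimes\bigotimes_{w\ne o}\Lambda_w,\qquad \Lambda_w=\pi_w^*\cO(1)\otimes\pi_{w^+}^*\cO(-1).
\]
It comes with an isomorphism $\iota^*\Lambda\simeq\cO(1)$, and $t_o$ identifies $\Lambda(-H)$ with $\bigotimes\Lambda_w$. The restriction of $\Lambda$ to $C_v$ is $\cO(1)(-\sum_{w^+=v}E_w)$. Thus $\Lambda^{-d}\simeq\omega(H)$ on the closed fiber. This characterizes $\Lambda$ there, because the Picard group embeds in the torsion-free group $\prod\mathrm{Pic}(C_v)$.

By \eqref{eq:Gamma}, there are sections $\alpha_w$ of $\Lambda_w^{-1}$ and $\beta_w$ of $\Lambda_w$ such that, in the coordinates of $\Gamma(q_w,b_w)$,
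\[
(\zeta-b_wt,\ q_wt)=\alpha_w\,(\zeta',t'),\qquad (q_w\zeta',\ t')=\beta_w\,(\zeta-b_wt,\ t).
\]
They satisfy $\alpha_w\beta_w=q_w$. For a vertex $v$, let $\partial_v$ be the product over $w\ne o$ of $\beta_w$ if $w$ is on the path from $o$ to $v$, and of $\alpha_w^{-1}$ otherwise. It generates $\Lambda(-H)$ on the open set $C_v^\circ$ where all these factors are invertible. The closed fiber of $C_v^\circ$ is the complement in $C_v$ of the other components. Near $E_w$, in a chart \eqref{eq:node}, replacing the factor $\beta_w$ of $\partial_w$ by $\zeta'_j/t$ gives a generator $\theta$ of $\Lambda(-H)$ with
\begin{equation}\label{eq:theta}
\partial_w=c\,\theta,\qquad \theta=a\,\partial_{w^+}.
\end{equation}
One should think of $\partial_v$ as $\partial/\partial z_v$.

\begin{definition}\label{def:family}
A \emph{stable $n$-marked scaled tree} of $d$-dimensional projective spaces over a $\cc$-scheme $B$ of finite type consists of:
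\begin{itemize}
\item a flat proper morphism $C\to B$ with sections $x_1,\dots,x_n$;
\item a closed immersion $\iota:\pp^{d-1}_B\to C$ over $B$ onto a relative Cartier divisor $H$;
\item a line bundle $\Lambda$ on $C$ with an isomorphism $\iota^*\Lambda\simeq\cO(1)$;
\item a section $\psi$ of the $\pp^1$-bundle $\pp(\Lambda(-H)\oplus\cO_C)$, called the \emph{scaling}, which we regard as a section of $\Lambda(-H)$ that may be infinite.
\end{itemize}
Over each closed point of $B$, the triple $(C,\iota,\Lambda)$ must be isomorphic to one of those constructed above for $R=\cc$, and the following must hold.
\begin{enumerate}
\item On $C_v^\circ$ we have $\psi=\tau_v\partial_v$ for a constant $\tau_v\in\cc\cup\{\infty\}$. We call $v$ \emph{upper}, \emph{middle} or \emph{lower} according as $\tau_v$ is $0$, in $\cc^*$, or $\infty$.
\item Every path from the root to a leaf contains exactly one middle vertex. The vertices above it are upper, and those below it are lower.
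\item The markings are smooth points outside $H$, on middle or lower components.
\item For each vertex, the number of children plus the number of markings is at least $1$, and it is at least $2$ unless the vertex is middle.
\item In \emph{type P} there are no lower vertices. In \emph{type Q} the markings are distinct.
\end{enumerate}
\end{definition}

The fibers have $H^0(\cO)=\cc$ and $H^1(\cO)=0$ by Lemma \ref{lem:cohomology}. So any two choices of $\Lambda$, with their isomorphisms along $\iota$, are uniquely isomorphic.

\begin{remark}\label{rem:d=1}
For $d=1$, the map $\iota$ is a marking $x_\infty$, and $\Lambda=\omega_{C/B}(x_\infty)^\vee$, trivialized at $x_\infty$ by the residue. In type P, $\psi$ is a section of $\omega^\vee_{C/B}(-2x_\infty)$, and we recover the moduli problem of $\Pb_n$. In type Q, $1/\psi$ is a scaling in the usual sense, and we recover that of $\Qb_n$. See \cite[\S2.1]{Za22} for both, and \cite[Example 4.2(d)]{Wo15} for the latter.
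\end{remark}

\subsection{Relations to other work}
The idea of defining scalings through a $d$-th root of the dualizing sheaf comes from \cite[\S3]{Za22}, and the smooth varieties $W_{d,n}$ and $W'_{d,n}$ are anticipated in \cite[Remark 6.9]{Za22}. Robotis \cite{Ro24} identified $W_n$ with a space of multiscale lines and compared it with $\Pb_n$ in those terms; see also \cite{DRZ25}. Ma'u and Woodward \cite{MW10} found toric charts on $\Qb_n$, which were studied further in \cite{NWZ09}. Our charts extend theirs, using the adapted bases of \cite{DP95}. The varieties $X(\cG,\cE)$ are closures of images of products of linear projections, a class studied by B.~Li \cite{Li13}. The triangulation which gives $\gamma$ is Stanley's triangulation of an order polytope \cite{St86}. It parallels the fine subdivision of the space of trees in \cite{AK06}.

\begin{remark}
Let $\mathcal A$ be a set of lines spanning $V^*$, that is, a realization of a matroid. Then $X(\mathcal A,\emptyset)$ is the matroid Schubert variety. The nonzero connected flats together with $V^*$ form a building set $\cG$, and the resolution by the augmented wonderful variety factors as
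\[
W\xrightarrow{\ \gamma\ }X(\cG,\emptyset)\longrightarrow X(\mathcal A,\emptyset).
\]
Here $\gamma$ is small, and the middle term is a normal local complete intersection. For the complete graph it is $\Pb_n$. This answers \cite[Question 2.6]{Za22} for all matroids realizable over $\cc$.
\end{remark}

\section{Combinatorial language}\label{s:comb}

In \S\ref{s:comb} and \S\ref{s:charts}, $\cG$ is a building set containing $V^*$.

\subsection{Order cones}
For a rooted tree $N$, let $\dep(N)$ be the largest number of vertices on a path from the root to a leaf. Put
\begin{gather*}
\sigma_N=\{g\in\rr_{\ge0}^N:g(w)\le g(w^+)\text{ for all }w\ne o\},\\
U_N=\spec\cc[\tau_v,q_w:v\in N,\ w\in N\setminus\{o\}]/(\tau_{w^+}-q_w\tau_w).
\end{gather*}
For $N=\emptyset$ both are points, and $\dep(N)=0$.

\begin{lemma}\label{lem:UN}
The scheme $U_N$ is a complete intersection. It is the normal toric variety of the cone $\sigma_N$ and the lattice $\zz^N$, with $\tau_v$ the character $g\mapsto g(v)$.
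\end{lemma}

\begin{proof}
The map $\tau_o:U_N\to\af^1$ is the fiber product over $\af^1$ of the maps $q_w\tau_w:\af^1\times U_{N_w}\to\af^1$, where $w$ runs over the children of $o$ and $N_w$ is the subtree with root $w$. By induction it is flat. The locus $\tau_o\ne0$ is a torus of dimension $|N|$, so $U_N$ is integral of that dimension. It is defined by $|N|-1$ equations in $2|N|-1$ variables. The exponents $e_v$ and $e_{w^+}-e_w$ of these variables generate the dual cone of $\sigma_N$. They form a totally unimodular system, so they generate the semigroup of its lattice points.
\end{proof}

\subsection{Heights and their types}\label{ss:heights}
A \emph{height} is a function $h:\cL\to\rr_{\ge0}$ with $h(0)=0$ and $h(F+F')=\max(h(F),h(F'))$. It is determined by its values on $\cG$, so we regard it as a point of $\rr^{\cG}$.

For $r\ge0$, let $F_r$ be the largest flat with $h(F_r)\le r$. Let $\widehat N$ be the set of all factors of all the $F_r$. Put $F=F_0$ and $N=\{G\in\widehat N:h(G)>0\}$, so that $\widehat N\setminus N$ is the set of factors of $F$. The pair $(F,N)$ is the \emph{type} of $h$.

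\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item The function $h$ is strictly increasing on $\widehat N$.
\item For $A\in\cG$, the members of $\widehat N$ containing $A$ form a chain. The smallest one, denoted $\bar A$, has $h(\bar A)=h(A)$. In particular, $\widehat N$ is a tree with root $V^*$, and so is $N$ if it is not empty.
\item For $G\in N$, the sum $G^-$ of the children of $G$ in $\widehat N$ is direct, and $h(G^-)<h(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $G\in\widehat N$ is a factor of $F_{h(G)}$, which gives (1). For $r\ge h(A)$ exactly one factor of $F_r$ contains $A$, and this factor grows with $r$. This gives (2). For (3), let $r$ be the largest value of $h$ on $\cL$ which is less than $h(G)$. A child of $G$ lies in a factor of $F_r$. By (2) this factor is comparable to $G$, hence strictly contained in $G$, hence equal to the child. So the children of $G$ are factors of $F_r$.
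\end{proof}

For $G\in N$, choose a complement $G^\circ$ of $G^-$ in $G$. For $G\in\widehat N\setminus N$, put $G^\circ=G$. By induction on the tree,
\begin{equation}\label{eq:decomposition}
G=\bigoplus_{A\in\widehat N,\ A\subseteq G}A^\circ\qquad\text{for all }G\in\widehat N.
\end{equation}

Consider the equations
\begin{equation}\label{eq:pattern}
h(A)=0,\qquad h(A)=h(A')\qquad(A\subseteq A'\text{ in }\cG).
\end{equation}
They hold exactly when $A\subseteq F$, respectively when $\bar A=\bar A'$. Conversely, $\widehat N$ consists of the members of $\cG$ which are maximal among those with the same value of $h$. So knowing the type of $h$ is the same as knowing which equations \eqref{eq:pattern} it satisfies. Let $\sigma_{F,N}$ be the set of heights which satisfy at least the equations belonging to the type $(F,N)$.

\begin{lemma}\label{lem:fan}
Restriction to $N$ is a linear bijection $\sigma_{F,N}\to\sigma_N$ which identifies the integral points. The cones $\sigma_{F,N}$ form a fan $\Sigma$ in $\rr^\cG$.
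\end{lemma}

\begin{proof}
The restriction is injective and takes values in $\sigma_N$. Given $g\in\sigma_N$, extend it by zero to $\widehat N$. For $r\ge0$, the subspace $F'_r=\bigoplus_{g(G)\le r}G^\circ$ is a flat by \eqref{eq:decomposition}, and $h'(A)=\min\{r\ge0:A\subseteq F'_r\}$ defines a height. For $A\in\cG$ we have $h'(A)\le g(\bar A)$. If $A\subseteq F'_r$ with $r<g(\bar A)$, then $A\subseteq\bar A\cap F'_r\subseteq\bar A^-$, which contradicts Lemma \ref{lem:tree}. Hence $h'(A)=g(\bar A)$, and the first claim follows.

Each equation \eqref{eq:pattern} is the case of equality in an inequality valid for all heights. The faces of $\sigma_{F,N}$ are therefore exactly the subsets cut out by further such equations. Thus each face is the cone of the type of its general point, and two cones meet in a common face.
\end{proof}

The rays of $\Sigma$ have types $(F,\{V^*\})$, for the flats $F\ne V^*$. The primitive generator $h_F$ of such a ray is $0$ on the flats inside $F$ and $1$ on the others. Every nonzero height with values in $\{0,1\}$ has this form.

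\begin{definition}
The complex $\Delta(\cG)$ is the slice of $\Sigma$ by the hyperplane $h(V^*)=1$.
\end{definition}

Its lattice points are its vertices $h_F$. So its unimodular triangulations are the same as the subdivisions of $\Sigma$ into smooth cones with no new rays.

\subsection{Nested sets}
For $\cG=\cG_{d,n}$, a nonempty $N$ is a \emph{nested family}: a family of subsets of $[n]$ of size at least $2$, any two of which are disjoint or comparable. It contains $[n]$. Every nested family containing $[n]$ occurs, since we may take $h(G_S)$ to be the size of its smallest member containing $S$.

\begin{lemma}\label{lem:count}
The maximum of $|N|-2\dep(N)$ over the nested families containing $[n]$ is
\[
e_n=n-1-\min_{j\ge0}\big(2j+\lceil n/2^j\rceil\big).
\]
We have $e_n=-1$ for $2\le n\le5$, $e_6=e_7=0$, and $e_n>0$ for $n\ge8$.
\end{lemma}

\begin{proof}
We claim that a nested family on $n$ points whose chains have at most $j$ members has at most $(1-2^{-j})n$ members. This is clear for $j=0$. For $j\ge1$, delete the $m\le n/2$ minimal members and collapse each of them to a point. At most $n-m$ points remain. By induction, the family has at most $m+(1-2^{1-j})(n-m)\le(1-2^{-j})n$ members.

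Applying the claim to $N\setminus\{[n]\}$, with $j=\dep(N)-1$, gives $|N|-2\dep(N)\le e_n$.

The minimum defining $e_n$ is attained with $2^j<n$, because passing from $\lceil n/2^j\rceil=2$ to $\lceil n/2^j\rceil=1$ increases the sum. Divide $[n]$ into $\lceil n/2^j\rceil\ge2$ blocks of size at most $2^j$, build a balanced binary tree on each block, and add $[n]$. This family has $n+1-\lceil n/2^j\rceil$ members and $\dep\le j+1$, so it attains $e_n$. The values for $n\le7$ are immediate, and $j=1$ gives $e_n\ge\lfloor n/2\rfloor-3$.
\end{proof}

\section{Toric charts}\label{s:charts}

\subsection{Construction of the charts}
For a flat $A$, let $\cI_A\subset\cc(V)$ be the $\cO_X$-module generated by $1$ and $A$. If $A\in\cG$, it is invertible, by the definition of $X$.

Let $p\in X$ be a closed point, and choose an arc $x\in V^\circ(\cc((s)))$ with limit $p$. For a flat $A$, let $h(A)$ be the largest order of the pole of $\ell(x)$ for $\ell\in A$, or $0$ if there are no poles. This is a height. A function regular at $p$ is a unit there if and only if it has order $0$ along the arc. So the equations \eqref{eq:pattern} say that $\cI_{A,p}=\cO_{X,p}$, respectively that $\cI_{A,p}=\cI_{A',p}$. Hence the type $(F,N)$ of $h$ depends only on $p$, and we call it the type of $p$.

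For $G\in N$, choose $u_G\in G$ which generates $\cI_G$ at $p$. It has a pole of order $h(G)$ along the arc, so $u_G\notin G^-$. Complete it to a basis $u_G,\ell_{G,1},\ell_{G,2},\dots$ of a complement $G^\circ$ of $G^-$ in $G$. Let $Y_F$ be the closure of the graph of
\[
F^*\dashrightarrow\prod_{A\in\cE,\ A\subseteq F}\pp(A^*).
\]
The members of $\cE$ inside $F$ form a building set. So $Y_F$ is an affine-type wonderful model, and it is smooth \cite[\S3]{DP95}.

\begin{proposition}\label{prop:chart}
The functions
\[
\tau_G=1/u_G,\qquad q_G=u_G/u_{G^+},\qquad \ell_{G,i}/u_G,
\]
together with the natural map to $Y_F$, identify a Zariski neighbourhood $O$ of $p$ with an open subset of $U_N\times M$, where $M=\af^m\times Y_F$ for some $m$. The point $p$ lies over the torus-fixed point of $U_N$. For $A\in\cG$, the module $\cI_A|_O$ is generated by $1$ if $A\subseteq F$, and by $u_{\bar A}$ otherwise.
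\end{proposition}

\begin{proof}
The listed functions and the elements of $F$ are regular at $p$. The $\tau_G$ and $q_G$ vanish there, by Lemma \ref{lem:tree}(1). We get a map to $U_N\times M$ which is regular at $p$, and which is birational by \eqref{eq:decomposition} for $G=V^*$. Let $p'$ be the image of $p$. We must show that the inverse is regular at $p'$, and it suffices to check this on each factor of \eqref{eq:ambient}.

For the factors indexed by $A\subseteq F$ this follows from the definition of $Y_F$. Let $A\not\subseteq F$ and $G=\bar A$. By \eqref{eq:decomposition}, every element of $(G+\cc)/u_G$ is a regular function on $U_N\times M$. Since $h(A)=h(G)$, some $\ell\in A$ has the same order along the arc as $u_G$, and then $\ell/u_G$ does not vanish at $p'$. So the maps to $\pp(A^*\oplus\cc)$ and $\pp(A^*)$ are regular at $p'$. This also proves the last claim, after shrinking $O$.
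\end{proof}

By the last claim, the points of $O$ over the torus orbit given by a face of $\sigma_N\simeq\sigma_{F,N}$ have the type of that face.

\subsection{Strata}
Let $X_{F,N}$ be the set of points of type $(F,N)$.

\begin{lemma}\label{lem:strata}
For the type $(F,N)$ of any height, $X_{F,N}$ is nonempty, locally closed and of codimension $|N|$. The natural map
\[
X_{F,N}\to Y_F\times\prod_{G\in N}\pp((G/G^-)^*)
\]
is an open immersion. In particular, $X_{F,N}$ is irreducible.
\end{lemma}

\begin{proof}
Take an integral height $h$ of this type, with values $0=r_0<\dots<r_k$. Let $a_0\in V$ and $a_i\in F_{r_{i-1}}^\perp$ for $i\ge1$ be general. The arc $\sum s^{-r_i}a_i$ has height $h$, so the stratum is not empty.

In a chart, the stratum is $O\cap(\{0\}\times M)$. This gives the codimension and shows that the displayed map is a local isomorphism. Two points with the same image admit the same choices of $u_G$ and $\ell_{G,i}$, and then give the same point $p'\in U_N\times M$. The birational map $U_N\times M\dashrightarrow X$ is regular at $p'$ and sends it to both points, so they coincide.
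\end{proof}

The open stratum is $Y=Y_{V^*}$. Its complement is the union of the prime divisors $D_F=\overline{X_{F,\{V^*\}}}$, for the flats $F\ne V^*$. In the charts, $D_F$ is the toric divisor of the ray $h_F$.

\section{Moduli of scaled trees}\label{s:moduli}

Fix $d$, $n$ and one of the types P and Q. Let $X$ be $\Pb_{d,n}$ or $\Qb_{d,n}$ accordingly.

\subsection{Presentations}
Let $R$ be a local ring as in \S\ref{ss:trees}. A \emph{presentation} over $R$ consists of:
\begin{itemize}
\item data $(T,q_w,b_w)$ as in \S\ref{ss:trees};
\item elements $\tau_v\in\pp^1(R)$ for $v\in T$;
\item vertices $v(i)$ and vectors $y_i\in R^d$ for $i\in[n]$.
\end{itemize}
Modulo $\mm$ these must describe a stable scaled tree, with $x_i$ the point $y_i$ of $C_{v(i)}^\circ$. We also require
\begin{equation}\label{eq:relations}
\tau_{w^+}=q_w\tau_w\ \text{ if $w$ is not lower},\qquad \tau_w^{-1}=q_w\tau_{w^+}^{-1}\ \text{ if $w$ is lower}.
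\end{equation}
A presentation defines markings and a scaling on $C(q,b)$. The scaling is $\psi=\tau_v\partial_v$ on $C_v^\circ$. Near $E_w$ it is given by $\psi=\tau_wc\,\theta$ or by $\psi^{-1}=\tau_{w^+}^{-1}a\,\theta^{-1}$, in the two cases of \eqref{eq:relations}. These expressions glue by \eqref{eq:theta} and \eqref{eq:relations}.

A \emph{change of coordinates} replaces each $z_v$ by $\lambda_vz_v+\mu_v$, where $\lambda_v\in R^\times$ and $\mu_v\in R^d$. It alters $q_w$, $b_w$ and $y_i$ accordingly, and it multiplies $\tau_v$ by $\lambda_v$. The resulting family is isomorphic to the original one. Indeed, the substitution $(\zeta_v,t_v)\mapsto(\zeta_v+\mu_vt_v/\lambda_v,\,t_v/\lambda_v)$ respects $\iota^*\Lambda\simeq\cO(1)$. It fixes $\alpha_w$, multiplies $\beta_w$ by $\lambda_{w^+}/\lambda_w$, and divides $t_o$ by $\lambda_o$. So it divides $\partial_v$ by $\lambda_v$.

The following is proved in Appendix \ref{s:appendix}.

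\begin{proposition}\label{prop:normalform}
Let $R$ be artinian. Every stable scaled tree over $R$ has a presentation. Every isomorphism between two presented families is an isomorphism of trees followed by a change of coordinates.
\end{proposition}

Given a presentation $\xi$, let $S_v$ be the set of markings at or below $v$. Note that $G_S^*=(\cc^d)^S/\cc^d$. For $|S|\ge2$, let $v$ be the lowest vertex with $S\subseteq S_v$, and let $v'$ be the lowest upper or middle vertex with this property. We obtain
\[
\big[(z_{v'}(x_i))_{i\in S}:\tau_{v'}\big]\in\pp(G_S^*\oplus\cc)(R),
\]
and, in type Q, also $[(z_v(x_i))_{i\in S}]\in\pp(G_S^*)(R)$. These vectors are nonzero modulo $\mm$ by the choice of $v$ and $v'$. Together they define an $R$-point $\Phi(\xi)$ of \eqref{eq:ambient}, which is invariant under changes of coordinates.

\begin{lemma}\label{lem:Phi}
We have $\Phi(\xi)\in X(R)$. If $\Phi(\xi)=\Phi(\xi')$, then exactly one isomorphism of trees followed by a change of coordinates takes $\xi$ to $\xi'$.
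\end{lemma}

\begin{proof}
Let $T'\subseteq T$ be the tree of upper and middle vertices. The $\tau_v$ of lower vertices are determined by \eqref{eq:relations}. So $\xi$ is pulled back from a tautological presentation over a local ring of $U_{T'}\times\af^k$, for some $k$. This ring is a domain by Lemma \ref{lem:UN}. Over its fraction field all $q_w$ and $\tau_v$ are invertible. There the configuration $(z_v(x_i)/\tau_v)_{i\in[n]}$ is independent of $v$ up to translation, and $\Phi$ is its image in \eqref{eq:ambient}. Hence $\Phi$ factors through the closure $X$.

Borrowing a word from \cite{FM94}, define the \emph{screen} at $v$ to be $((z_v(x_i))_{i\in S_v},\tau_v)$, with $\tau_v$ omitted if $v$ is lower. By stability, $\tau_v$ or a coordinate of some difference $z_v(x_i)-z_v(x_j)$ is a unit. So changes of the coordinate $z_v$ act freely on screens. The orbit of the screen is one of the entries of $\Phi(\xi)$ indexed by $S_v$, unless $|S_v|=1$. In that case $v$ is middle and there is only one orbit.

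The reduction of the screen shows whether $v$ is upper or middle, when it is not lower, and it determines the sets $S_w$ of the children of $v$. Starting from $S_o=[n]$, we see that $\Phi(\xi)$ determines the marked tree, and determines the screens up to a unique change of coordinates. The screens contain the $y_i$. They determine $q_w$ and $b_w$ through the equations $z_{w^+}(x_i)=b_w+q_wz_w(x_i)$ for $i\in S_w$, together with \eqref{eq:relations} if $w$ is middle. The remaining $\tau_v$ are then given by \eqref{eq:relations}.
\end{proof}

\subsection{The universal family}
Normalize $x_1=0$, so that each $x_i$ is a vector of linear forms on $V$. For $\emptyset\ne S\subseteq[n]$, put $\cI_S=\cI_{G_S}$; this is $\cO_X$ if $|S|=1$. In type Q and for $|S|\ge2$, let $\cJ_S$ be the $\cO_X$-module generated by $G_S$. All these modules are invertible.

A \emph{frame} is a pair $(i,\cK)$, where $i\in S$ and $\cK$ is $\cI_S$ or, in type Q, $\cJ_S$. For local generators $u$ of $\cK$, the coordinates $(z-x_i)/u$ define a $\pp^d$-bundle over $X$ which extends $V^\circ\times\pp^d$. Let $\mathcal C$ be the closure of $V^\circ\times\pp^d$ in the fiber product over $X$ of the bundles of all frames.

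\begin{proposition}\label{prop:universal}
The family $\mathcal C\to X$ has the structure of a stable scaled tree. For every closed point $p\in X$, it has a presentation $\xi_p$ over $\cO_{X,p}$ such that $\Phi(\xi_p)$ is the natural map $\spec\cO_{X,p}\to X$.
\end{proposition}

\begin{proof}
Choose an arc in $V^\circ$ with limit $p$, and give $\cc((s))^d$ the maximum norm. A frame defines the closed ball with center $x_i$ and radius $|u|$. This is the smallest ball containing the $x_j$ with $j\in S$, subject to having radius at least $1$ if $\cK=\cI_S$. These balls form a rooted tree $T$ under inclusion.

For $v\in T$, let $S_v=\{j:x_j\in v\}$. Let $\cK_v$ be $\cI_{S_v}$ if $v$ has radius at least $1$, and $\cJ_{S_v}$ otherwise. If a frame $(i,\cK)$ defines $v$, then $\cK\subseteq\cK_v$, and their generators have the same norm. So $\cK=\cK_v$ near $p$. Moreover, the coordinates of $x_i-x_j$ lie in $\cK_v$ for $i,j\in S_v$. Thus all frames defining $v$ give the same bundle near $p$. We keep just one, with coordinate $z_v=(z-x_{i_v})/u_v$.

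Let $v(i)$ be the smallest ball in $T$ containing $x_i$, and put
\[
q_w=u_w/u_{w^+},\qquad b_w=z_{w^+}(x_{i_w}),\qquad \tau_v=1/u_v,\qquad y_i=z_{v(i)}(x_i).
\]
Since $\cK_w\subseteq\cK_{w^+}$, the functions $q_w$, $b_w$, $y_i$ are regular at $p$, and $q_w(p)=0$. Each $x_i$ lies in a ball of $T$ of radius $1$. It follows that $\tau_v\in\pp^1(\cO_{X,p})$, and that $v$ is upper, middle or lower according as its radius is greater than, equal to, or less than $1$. Conditions (1) and (2) of Definition \ref{def:family} and the relations \eqref{eq:relations} are then clear.

Suppose that $x_i,x_j\in v$, with $i\ne j$, are at a distance less than the radius of $v$. Using a frame with $S=\{i,j\}$, we see that they lie in a common child of $v$, unless the type is P and $v$ is middle. So at $p$ the $b_w$ of siblings are distinct, the markings avoid them, and in type Q the markings are distinct. A ball $v$ of radius other than $1$ is the smallest ball containing the $x_j$ with $j\in S_v$, which gives condition (4). We have therefore defined a presentation $\xi_p$.

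The scheme $C(q,b)$ is flat with generic fiber $\pp^d$, so it is the restriction of $\mathcal C$ to $\spec\cO_{X,p}$. Spread out $\iota$, $\Lambda$, $\psi$ and the markings to a neighbourhood of $p$. The bundle $\Lambda^d\otimes\omega(H)$ is trivial on the fiber over $p$, hence on the nearby fibers, as $H^1(\cO)=0$. So the line bundles $\Lambda$ coming from different points are uniquely isomorphic on overlaps, and they glue. The other data glue because they agree on the generic fiber. Finally, the claim about $\Phi(\xi_p)$ can be checked at the generic point, where it is clear.
\end{proof}

\begin{proposition}\label{prop:fine}
The variety $X$, with the family $\mathcal C$, represents the moduli problem of Definition \ref{def:family}.
\end{proposition}

\begin{proof}
Let $C\to B$ be a stable scaled tree. The isomorphisms between the pullbacks of $C$ and $\mathcal C$ to $B\times X$ are represented by an algebraic space $I$, locally of finite type over $B\times X$. Let $R$ be an artinian local $\cc$-algebra with residue field $\cc$. By Propositions \ref{prop:normalform} and \ref{prop:universal} and Lemma \ref{lem:Phi}, a family over $R$ is isomorphic to the pullback of $\mathcal C$ along exactly one point of $X(R)$, and the isomorphism is unique. So $I(R)\to B(R)$ is bijective. Hence $I\to B$ is \'etale and bijective on $\cc$-points, and it is an isomorphism.
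\end{proof}

\section{The small resolutions}\label{s:small}

\subsection{The criterion for smallness}
Here $\cG$ is any arrangement spanning $V^*$. We use a formula of Lov\'asz \cite{Lo77}; a full proof is in \cite{RW19}. If $A_1,\dots,A_r$ are nonzero subspaces of a complex vector space and $\Theta$ is a general hyperplane, then
\begin{equation}\label{eq:lovasz}
\dim\sum_{i=1}^r(A_i\cap\Theta)=\min_{\Pi}\ \sum_{J\in\Pi}\Big(\dim\sum_{i\in J}A_i-1\Big),
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,r\}$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The set $\cL\setminus\{0\}$ is a building set containing $V^*$, so \S\ref{s:charts} applies to $W$. Each nonzero flat is its own only factor. Thus each $N$ is a chain, $U_N\simeq\af^{|N|}$, and $W$ is smooth.

In both $W$ and $X$, the locus where the entry in $\pp(G^*\oplus\cc)$ is finite for all $G\in\cG$ is $Y$. So $\gamma$ is an isomorphism over $Y$. It remains to examine $\gamma$ at the generic point $\eta$ of each $D_F\subset W$.

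By Lemma \ref{lem:strata}, $D_F$ is birational to $F^*\times\pp(F^\perp)$. At a general point $(a,[b])$, the entry in $\pp(G^*\oplus\cc)$ is $[a|_G:1]$ if $G\subseteq F$, and $[b|_G:0]$ otherwise. The entries indexed by $\cE$ are functions of these. Hence $\gamma|_{D_F}$ is birationally the product of the identity of $F^*$ with
\[
\phi_F:\pp(F^\perp)\dashrightarrow\prod_{G\in\cG,\ G\not\subseteq F}\pp(G^*).
\]
The cotangent space of $\pp(F^\perp)$ at $[b]$ is the hyperplane $b^\perp\subset V^*/F$. The image of the codifferential of $\phi_F$ is the sum of the spaces $((G+F)/F)\cap b^\perp$. By \eqref{eq:lovasz}, $\phi_F$ is generically finite if and only if all the inequalities \eqref{eq:criterion} for this $F$ hold. So if one of them fails, then $\gamma$ contracts $D_F$.

Suppose that they hold. The fibers of $\phi_F$ are open subsets of linear spaces, so $\phi_F$ is birational onto its image. Thus $\gamma(\eta)$ has codimension $1$ and the same residue field as $\eta$. Any preimage of $\gamma(\eta)$ is the generic point of some $D_{F'}$. Since $F'$ is the sum of the $G\in\cG$ whose entry is finite, $F'=F$. So $\cO_{W,\eta}$ is finite over $\cO_{X,\gamma(\eta)}$. For $G\in\cG$ and $\ell\in G\setminus F$, the function $1/\ell$ is a uniformizer of $\cO_{W,\eta}$, and it lies in the maximal ideal of $\cO_{X,\gamma(\eta)}$. By Nakayama's lemma the two rings are equal.

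Finally, if $V^*\in\cG$, then some $F_i$ is $V^*$, and \eqref{eq:criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Combine Proposition \ref{prop:fine}, Theorem \ref{thm:criterion} and Remark \ref{rem:d=1}. The arrangements defining $W_{1,n}$ and $W'_{1,n}$ are those of \cite[\S2.2]{Za22}, and our morphisms agree with the ones constructed there on $V^\circ$.
\end{proof}

\subsection{The fibers}
From now on, $\cG$ is again a building set containing $V^*$.

\begin{proposition}\label{prop:fibers}
Let $p\in X$ have type $(F,N)$ with $k=|N|>0$. Over the chart $O$, the morphism $\gamma$ is the pullback of the toric morphism $\widetilde U_N\to U_N$ given by subdividing $\sigma_N$ into the cones
\[
0\le g(G_1)\le\dots\le g(G_k),
\]
where $G_1,\dots,G_k$ runs over the linear extensions of $N$. Moreover,
\[
\dim\gamma^{-1}(p)=|N|-\dep(N).
\]
\end{proposition}

\begin{proof}
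The variety $W$ is the blowup of $X$ in the product of the fractional ideals $\cI_A$, for $A\in\cL$. We have $\cI_{A+A'}=\cI_A+\cI_{A'}$. So on $O$ the nontrivial ones are exactly the modules $(u_G:G\in J)$, for $\emptyset\ne J\subseteq N$.

The chart of $\widetilde U_N$ given by a linear extension is an affine space with coordinates
\begin{equation}\label{eq:coordinates}
1/u_{G_1},\quad u_{G_1}/u_{G_2},\quad\dots,\quad u_{G_{k-1}}/u_{G_k},
\end{equation}
and all these modules are principal on it. Conversely, at a point of the blowup, one of $u_G/u_{G'}$ and $u_{G'}/u_G$ is regular for every pair $G,G'\in N$. So the functions \eqref{eq:coordinates} are regular there for some linear extension. This proves the first claim.

The cones of the subdivision which meet the interior of $\sigma_N$ correspond to the strictly increasing surjections $N\to\{1,\dots,j\}$. Such a cone gives an orbit of dimension $|N|-j$ in the fiber. The least possible $j$ is $\dep(N)$.
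\end{proof}

The next corollary confirms the description of the fibers expected in \cite[\S2.3]{Za22}. For a smooth variety $B$ of positive dimension, let $B\langle n\rangle\to B[n]$ be the morphism from Ulyanov's polydiagonal compactification \cite{Ul02} to the Fulton--MacPherson compactification \cite{FM94}.

\begin{corollary}
Let $X$ be $\Pb_{d,n}$ or $\Qb_{d,n}$, and let $p\in X$ have type $(F,N)$ with $N\ne\emptyset$. Then $\gamma^{-1}(p)$ is isomorphic to the fiber of $B\langle n\rangle\to B[n]$ over any point of the stratum indexed by the nested family $N$.
\end{corollary}

\begin{proof}
By \eqref{eq:coordinates}, $\gamma^{-1}(p)$ is the subscheme where all $u_S/u_{S^+}$ vanish in the permutohedral variety with homogeneous coordinates $u_S$, $S\in N$.

At the given point of $B[n]$, the boundary divisors have local equations $t_S$, for $S\in N$, which are part of a coordinate system. The ideal of the diagonal indexed by $S\subseteq[n]$ is generated by $u_{\bar S}$, where now $u_{\bar S}$ is the product of the $t_{S'}$ with $S\subseteq S'\in N$ \cite{FM94}. The variety $B\langle n\rangle$ is the blowup of the product of the ideals of all polydiagonals \cite[Theorem 1.3]{Li09}, that is, of the ideals $(u_S:S\in J)$. As in the previous proof, its charts are given by \eqref{eq:coordinates} with $u_{[n]}$ in place of $1/u_{G_1}$. The fiber is cut out by $u_{[n]}$ and the $u_S/u_{S^+}$, so it is the same scheme.
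\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By Lemma \ref{lem:UN} and Proposition \ref{prop:chart}, $X$ is a normal local complete intersection with toric singularities. In particular $K_X$ is Cartier. Since $\gamma$ is small, $K_W=\gamma^*K_X$, and $X$ is terminal.

Let $f:Z\to X$ be a resolution and $p\in X$ a closed point. Take a component of $\gamma^{-1}(p)$ of the largest dimension, and let $c$ be its codimension in $W$. Blowing up its generic point gives a divisorial valuation $\nu$ with log discrepancy $a(\nu,X)=a(\nu,W)=c$. The divisor $K_Z-f^*K_X$ is effective, so $a(\nu,Z)\le c$. On a smooth variety, the log discrepancy of a divisorial valuation is at least the codimension of its center. So the center of $\nu$ on $Z$ has codimension at most $c$. It lies in $f^{-1}(p)$, which proves the inequality between the fibers.

It follows that $\gamma$ has the least defect, and that $\gamma$ is IH-small if any resolution is. The stratum $X_{F,N}$ has codimension $|N|$, and the fibers over it have dimension $|N|-\dep(N)$. So the defect of $\gamma$ is the maximum of $|N|-2\dep(N)$ over all types. Also, $\gamma$ is IH-small if and only if this number is negative whenever $N\ne\emptyset$; note that it is automatically negative when $N\neq\emptyset$ and the fiber is a point. Lemma \ref{lem:count} now gives (1)--(3).
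\end{proof}

\subsection{All small resolutions}
That small resolutions of toric singularities are toric is a familiar principle. We include a proof, since our charts are not torus-invariant and our resolutions need not be projective.

Let $f:Z\to X$ be a small resolution. For a closed point $z\in Z$, let $\rho_z\subset\rr^\cG$ be the cone spanned by those $h_{F}$ for which the strict transform of $D_{F}$ contains $z$.

\begin{lemma}\label{lem:toric}
Let $O\subseteq U_N\times M$ be a sufficiently small chart at a point of type $(F,N)$. The cones $\rho_z$, for $z\in f^{-1}(O)$, form a subdivision of $\sigma_{F,N}\simeq\sigma_N$ into smooth cones. Over $O$, the morphism $f$ is the pullback of the corresponding toric morphism.
\end{lemma}

\begin{proof}
We may assume that $M$ has a nowhere vanishing top form $\omega_M$. The form $\Omega=\omega_M\wedge\bigwedge_{G\in N}d\log\tau_G$ has simple poles along the boundary divisors of $O$, and no other zeros or poles. Since $f$ is small, the same holds on $f^{-1}(O)$.

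Let $g_1,\dots,g_k$ be local equations of the boundary divisors through $z$, and let $h_1,\dots,h_k\in\zz^N$ be the generators of their rays. Then $\tau_G$ is a unit times $\prod g_i^{h_i(G)}$, so
\[
d\log\tau_G=\sum_ih_i(G)\,d\log g_i+(\text{a regular form}).
\]
Expand $g_1\cdots g_k\,\Omega$, which does not vanish at $z$. The terms which omit some $d\log g_i$ vanish at $z$. The sum of the others is a linear combination of the $k\times k$ minors of $(h_i(G))$. So the $h_i$ are linearly independent, and $\rho_z$ is simplicial.

Let $U(\rho_z)$ be the toric variety of $\rho_z$ for the lattice $\zz^N$. The characters which are nonnegative on $\rho_z$ are regular at $z$, and they vanish at $z$ unless they are zero on $\rho_z$. We get a birational morphism from a neighbourhood of $z$ to $U(\rho_z)\times M$, which sends $z$ to a point $z'$ over the closed orbit. It contracts no divisor, since $f$ factors through it.

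We claim that it is a local isomorphism at $z$. Let $\varphi\ne0$ be regular at $z$. The target is normal and $\mathbb Q$-factorial. So some power of $\varphi$ is $\varphi_1/\varphi_2$, where $\varphi_1,\varphi_2$ are regular at $z'$ and vanish on no common divisor. If $\varphi_2(z')=0$, then a divisor through $z$ would map into $\{\varphi_1=\varphi_2=0\}$, and would be contracted. Hence $\varphi$ is regular at $z'$, which proves the claim. In particular $\rho_z$ is smooth, and each of its faces is the cone of some point near $z$.

Let $g\in\sigma_N$ be a lattice point. Consider the arc $\tau_G=c_Gs^{g(G)}$, with general constants $c_G$ and a general constant point of $M$. It has a limit in $O$, hence a unique limit $y\in Z$, and $g\in\rho_y$. If $g$ is in the relative interior of some $\rho_z$, then the limit of the arc in $U(\rho_z)\times M$ is a general point over the closed orbit. By the claim, $\rho_y=\rho_z$. So the cones $\rho_z$ cover $\sigma_N$, and their relative interiors are disjoint. As they are closed under taking faces, they form a subdivision.

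We now have a morphism from $f^{-1}(O)$ to the pullback of the toric variety of this subdivision. It is proper, birational and a local isomorphism, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\cT$ be a subdivision of $\Sigma$ into smooth cones with no new rays. It gives a small toric resolution $U(\cT)\to U(\Sigma)$, for the torus $(\cc^*)^\cG$. Locally on $X$, choose generators of all the $\cI_A$, $A\in\cG$. By Proposition \ref{prop:chart}, their inverses define a morphism to $U(\Sigma)$. Another choice multiplies this morphism by a map to the torus. So the pullbacks of $U(\cT)$ are canonically isomorphic, and they glue to a morphism $Z_\cT\to X$. In each chart it is the toric resolution given by $\cT|_{\sigma_{F,N}}$, so it is a small resolution. Since every stratum is nonempty, $\cT$ is recovered from $Z_\cT$ as the set of cones $\rho_z$.

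Conversely, let $f:Z\to X$ be a small resolution, and for $p\in X$ put $\cT_p=\{\rho_z:f(z)=p\}$. For any point $p$ of a chart, $\cT_p$ consists of those cones of the subdivision in Lemma \ref{lem:toric} whose relative interiors have the type of $p$. So $\cT_p$ is locally constant on each stratum, hence constant by Lemma \ref{lem:strata}. The subdivisions obtained from the various charts are therefore the restrictions of one subdivision $\cT$ of $\Sigma$, and $Z\simeq Z_\cT$.

The group $\mathrm{Pic}(Z)=\mathrm{Cl}(X)$ is generated by the $D_F$ and by the closures of the exceptional divisors of $Y\to V$. The latter are Cartier on $X$, because in each chart they are pulled back from the smooth factor $M$. So $Z$ is projective if and only if some $\sum a_FD_F$ is $f$-ample. By the toric ampleness criterion, this means that the piecewise linear function on $\cT$ with values $a_F$ at the $h_F$ is strictly convex on each cone of $\Sigma$.
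\end{proof}

By Proposition \ref{prop:fibers}, the triangulation which gives $\gamma$ is the order complex of the poset $\cL\setminus\{V^*\}$.

\begin{example}
For $n\le3$ every $N$ is a chain, and $\gamma$ is an isomorphism. For $n=4$, the cells of $\Delta(\cG_{d,4})$ which are not simplices are three squares, given by $N=\{ij,kl,[4]\}$. So $\Pb_{d,4}$ and $\Qb_{d,4}$ have exactly $8$ small resolutions each.

For $n=6$, the family $N=\{12,34,56,[6]\}$ gives a cube, and the four-dimensional singularity $q_1\tau_1=q_2\tau_2=q_3\tau_3$. Every resolution has fibers of dimension at least $2$ over the corresponding stratum, which has codimension $4$. This is the first obstruction to IH-smallness.
\end{example}

\appendix

\section{Deformations of scaled trees}\label{s:appendix}

We use the notation of \S\ref{ss:trees} and \S\ref{ss:scalings}. Let $C_0=C(0,b)$ and $\Gamma_0=\Gamma(0,b)$ be taken over $\cc$.

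\begin{lemma}\label{lem:cohomology}
Let $\pi:C_0\to C_0'$ be the projection to the tree of projective spaces given by a connected subgraph of $T$. Then $R\pi_*\cO_{C_0}=\cO_{C'_0}$.
\end{lemma}

\begin{proof}
Deleting extremal vertices one at a time reduces the claim, locally on the target, to the two projections $\Gamma_0\to\pp^d$. For the first, use
\[
0\to\cO_{\Gamma^-}(-1)\to\cO_{\Gamma_0}\to\cO_{\Gamma^+}\to0.
\]
For the second, use
\[
0\to\cO_{\Gamma^+}(-E)\to\cO_{\Gamma_0}\to\cO_{\Gamma^-}\to0
\]
and the fact that $\Gamma^+\to\pp^{d-1}$ is a $\pp^1$-bundle with section $E$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\cN$ be the normal bundle of $\Gamma_0$ in $\pp^d\times\pp^d$. The sections of $\cN$ which vanish on $H$ are exactly the first-order deformations obtained by varying $q$ and $b$.
\end{lemma}

\begin{proof}
These deformations vanish on $H$, because every $\Gamma(q,b)$ contains $H$. Conversely, let $\nu$ be a section vanishing on $H$. By \eqref{eq:node}, the cokernel of the map from the ambient tangent bundle to $\cN$ is $\cO_E$, generated by the variation of $q$. After subtracting a multiple of this variation, we may assume that $\nu$ comes locally from ambient vector fields.

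Then $\nu|_{\Gamma^-}$ is a section of the normal bundle of $\Gamma^-=\{b\}\times\pp^d$, which is a subsheaf of $\cN|_{\Gamma^-}$. This bundle is trivial, and its sections are the variations of $b$. So we may also assume that $\nu|_{\Gamma^-}=0$.

On $\{\zeta'_j\ne0\}$, the scheme $\Gamma_0$ is cut out by $d$ equations which are linear in $(\zeta,t)$. So $\cN$ restricts to $\cO(1)^{\oplus d}$ on each fiber of $\Gamma^+\to\pp^{d-1}$. The section $\nu$ vanishes at the two points where such a fiber meets $E$ and $H$. Hence $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normalform}]
Let $C$ be a stable scaled tree over $R$, with closed fiber $C_0$.

\emph{The projections.} By Lemma \ref{lem:cohomology}, the bundles $\cO_{C_0}$ and $\pi_v^*\cO(1)$ have no higher cohomology, and the latter has $d+1$ independent sections. So $\pi_v^*\cO(1)$ lifts uniquely to $C$, and its sections lift. They give a morphism $\pi_v:C\to\pp^d_R$, unique up to $\mathrm{PGL}_{d+1}(R)$. The composite $\pi_v\iota$ is a linear embedding, so we can normalize $\pi_v$ by $\pi_v\iota([\zeta])=[\zeta:0]$. It is then unique up to $z_v\mapsto\lambda_vz_v+\mu_v$.

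The bundle $\pi_v^*\cO(1)$ on $C_0$ is intrinsic. On $C_v$ it is the class of the hyperplane at infinity. On the component of an ancestor of $v$, it is that class minus the divisor $E_w$ which leads to $v$. On the other components it is trivial. Since the $\pi_v$ together embed $C(q,b)$, the assertion about isomorphisms follows.

\emph{The equations.} We show by induction on the length of $R$ that $\pi=(\pi_{w^+},\pi_w)$ factors through some $\Gamma(q_w,b_w)$. Let $0\ne\epsilon\in\mm$ satisfy $\epsilon\mm=0$. Take $q_w,b_w$ which work modulo $\epsilon$, and lift them to $R$.

A local equation of $\Gamma(q_w,b_w)$ pulls back to $\epsilon$ times a function on $C_0$. Since $\pi_*\cO_{C_0}=\cO_{\Gamma_0}$ and $\Gamma(q_w,b_w)$ is flat, this defines a section of $\cN$. It vanishes on $H$ by our normalization. By Lemma \ref{lem:normal}, we can make it zero by changing the lifts.

We obtain a morphism $C\to C(q,b)$ of flat $R$-schemes which is an isomorphism on the closed fibers. It is therefore an isomorphism. It identifies the line bundles $\Lambda$, and the markings give the vectors $y_i$.

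\emph{The scaling.} We use the same induction. Assume that $\psi$ is given modulo $\epsilon$ by constants $\tau_v$ satisfying \eqref{eq:relations}, and lift them to $R$. On $C_v^\circ$ we can write
\[
\psi=(\tau_v+\epsilon f_v)\partial_v\qquad\text{or}\qquad\psi^{-1}=(\tau_v^{-1}+\epsilon f_v)\partial_v^{-1},
\]
according as $v$ is upper or lower, with $f_v$ regular on the closed fiber of $C_v^\circ$. For middle $v$ both forms are available, and the two functions differ by a nonzero constant factor.

Let $v=w^+$ be upper. Near $E_w$ we have $\psi=(\tau_wc+\epsilon g)\theta$, with $g$ a local regular function on $C_0$. Write $q_w\tau_w-\tau_v=\epsilon\kappa$ with $\kappa\in\cc$. By \eqref{eq:theta},
\begin{equation}\label{eq:f}
f_v=\kappa+a\,g|_{C_v},\qquad c\,f_w=g|_{C_w}.
\end{equation}
So $f_v$ is regular along $E_w$. If moreover $f_v$ is constant, then $g|_{C_v}=0$. In that case $g$ vanishes on $E_w$, and $f_w$ is regular along $E_w$ as well. If instead $w$ is lower, the same computation with $\psi^{-1}$ gives the same statements, with $v$ and $w$, and $a$ and $c$, exchanged.

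Descending from the root, we find that for each upper $v$ the function $f_v$ is regular on the complete variety $C_v$, hence constant. Ascending from the leaves, we find the same for each lower $v$. It then follows for each middle $v$. Absorb these constants into the $\tau_v$, so that all $f_v$ vanish. Now \eqref{eq:f} and its counterpart give $\kappa=0$ and $g=0$ for every edge. So the relations \eqref{eq:relations} hold, and $\psi$ is the scaling defined by the $\tau_v$.
\end{proof}

\end{document}
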